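\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=15cm,textheight=21cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rad}{\mathrm{rad}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Multiple normalized solutions by convexity]{A short proof of the multiplicity of normalized solutions for a competing Schr\"odinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Schr\"odinger systems, normalized solutions, critical points on convex sets, Borsuk--Ulam theorem.}
\subjclass[2020]{35J50, 35J47, 58E05.}

\begin{document}

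\begin{abstract}
We give a short proof of the theorem of Bartsch and Soave that the system
\[
\begin{cases}
-\Delta u - \lambda_1 u = \mu u^3+ \beta u v^2 & \text{in $\R^3$} \\
-\Delta v- \lambda_2 v = \mu v^3 +\beta u^2 v & \text{in $\R^3$}\\
\int_{\R^3} u^2 = \int_{\R^3} v^2 = a^2
\end{cases}
\]
has positive radial solutions with $u\ne v$ and arbitrarily large energy when $\beta\le-\mu<0$, and at least any given number of positive radial solutions with $u\neq v$ when $\beta$ is slightly larger than $-\mu$. We look for critical points of the quartic part of the energy on a convex set which is compact in $L^4$. No Palais--Smale sequences, natural constraints or Morse index estimates are needed.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the problem
\begin{equation}\label{system}
\begin{cases}
-\Delta u - \lambda_1 u = \mu u^3+ \beta u v^2 & \text{in $\R^3$} \\
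-\Delta v- \lambda_2 v = \mu v^3 +\beta u^2 v & \text{in $\R^3$}\\
u,v>0 & \text{in $\R^3$} \\
\int_{\R^3} u^2 = \int_{\R^3} v^2 = a^2.
\end{cases}
\end{equation}
The data are $a,\mu>0$ and $\beta<0$, and the unknowns are $u,v\in H^1(\R^3)$ and $\lambda_1,\lambda_2\in\R$.

The system describes standing waves in a mixture of two Bose--Einstein condensates which repel each other and contain a given number of particles. The \emph{energy} of a solution is
\[
J_\beta(u,v):=\frac12\int_{\R^3}\big(|\nabla u|^2+|\nabla v|^2\big)-\frac14\int_{\R^3}\big(\mu u^4+2\beta u^2v^2+\mu v^4\big).
\]
Solutions come in pairs $(u,v,\lambda_1,\lambda_2)$, $(v,u,\lambda_2,\lambda_1)$. Bartsch and Soave found one solution for each $\beta<0$ in \cite{BaSo1}, and proved a multiplicity theorem in \cite[Theorem 1.1]{BaSo2}. We prove the latter in the following form.

\begin{theorem}\label{thm: main}
Let $a,\mu>0$. There exist numbers $0>\beta_1\ge\beta_2\ge\dots>-\mu$ and $0<E_1<E_2<\dots$, with $E_j\to\infty$, such that for every $j\ge1$ and every $\beta<\beta_j$ problem \eqref{system} has a radial solution $(u_{j,\beta},v_{j,\beta},\lambda^j_{1,\beta},\lambda^j_{2,\beta})$ with
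\[
u_{j,\beta}\ne v_{j,\beta},\qquad \lambda^j_{1,\beta},\lambda^j_{2,\beta}<0,\qquad E_j\le J_\beta(u_{j,\beta},v_{j,\beta})<E_{j+1}.
\]
In particular, for $\beta<\beta_k$ there are at least $k$ different pairs of radial solutions with strictly increasing energy. For $\beta\le-\mu$ there are infinitely many, and $J_\beta(u_{j,\beta},v_{j,\beta})\to\infty$ as $j\to\infty$.
\end{theorem}

\begin{remark}
The minimax levels used in \cite{BaSo2} are allowed to coincide. Here the energies lie in disjoint intervals which do not depend on $\beta$.
\end{remark}

Let us recall the known approach before describing ours. The functional $J_\beta$ is unbounded below on the product of the $L^2$-spheres, and this product is not weakly closed, even among radial functions. The proof in \cite{BaSo2} applies genus theory, for the involution $\sigma(u,v):=(v,u)$, on the Pohozaev manifold. It requires a minimax principle producing Palais--Smale sequences on that manifold, an analysis of their loss of compactness, the identification of the lowest level and of the genus of the nearby sublevel sets, and Morse index estimates showing that the levels diverge. Later, Ikoma and Tanaka \cite{IkTa} gave a deformation lemma under a Palais--Smale--Pohozaev condition and used it to reprove the existence result of \cite{BaSo1}. Mederski and Szulkin \cite{MeSz} obtained multiple solutions for large positive $\beta$ by a direct deformation argument. Both papers simplify the minimax part of the theory, and both still rest on an analysis of Palais--Smale sequences. We know of no proof of the multiplicity theorem other than the original one.

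We work instead with the convex set
\begin{equation}\label{def K}
K:=\Big\{(u,v)\in H^1_{\rad}(\R^3,\R^2):\ \int_{\R^3}\big(|\nabla u|^2+|\nabla v|^2\big)\le1,\ \int_{\R^3}u^2\le a^2,\ \int_{\R^3}v^2\le a^2\Big\}
\end{equation}
and with the quartic part $F_\beta$ of the energy. A weak limit may lose mass, but it stays in $K$. Thus $K$ is compact in $L^4$, and $F_\beta$ is of class $C^1$ on $L^4$. On a compact convex set one can deform by finitely many convex combinations, and the Borsuk--Ulam theorem then gives small positive critical values of $F_\beta$. The masses have to be recovered only at an exact critical point, where this is a question about an ordinary differential equation. After a dilation, a critical point at a small level $c>0$ solves \eqref{system} and has energy $1/(54c^2)$. So the divergence of the energies needs no separate argument.

Several of the ingredients are borrowed. The use of $\sigma$, of positive parts and of test pairs with disjoint positivity sets follows Dancer, Wei and Weth \cite{DaWeWe}, who treated fixed frequencies. On bounded domains, Noris, Tavares and Verzini \cite{NoTaVe} maximized the potential energy with prescribed mass and Dirichlet integral, and Pierotti and Verzini \cite{PiVe} studied its higher max-min levels on the $L^2$-sphere under a bound on the Dirichlet integral. Bieganowski and Mederski \cite{BiMe} replaced the $L^2$-sphere by the ball in order to minimize on the Pohozaev manifold. Mederski and Schino \cite{MeSc} did so for systems, and exploited the resulting sign of the multipliers. Vanishing multipliers are excluded by Liouville-type arguments in \cite{Ik,BaSo1,IkTa,MeSc,MeSz}, and Step 2 of Lemma \ref{lem: EL} is an elementary radial version of these. Critical point theory on convex sets is classical, see \cite[Chapter II]{Stru} and \cite{Sz}, and the step used in Lemma \ref{lem: def} is a continuous form of that of Frank and Wolfe \cite{FrWo}. Our contribution is to relax all three constraints at once and to run the multiplicity argument on the resulting compact set.

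\medskip

\noindent\textbf{Structure of the paper.} Section \ref{sec: prel} fixes the setting and lists the textbook results we use. In Section \ref{sec: sol} we turn critical points at small positive levels into solutions of \eqref{system}, and in Section \ref{sec: top} we find such critical points. Theorem \ref{thm: main} is deduced in Section \ref{sec: end}.

\section{Notation and preliminaries}\label{sec: prel}

Multiplying $(u,v)$ by $\sqrt\mu$ changes the data $(a,\mu,\beta)$ into $(\sqrt\mu\,a,1,\beta/\mu)$ and multiplies the energy by $\mu$. Hence we assume $\mu=1$. We write $z=(u,v)$, $u^\pm=\max\{\pm u,0\}$, and $|\cdot|_p$ for the norm in $L^p(\R^3)$. Radial $H^1$ functions are regarded as continuous functions of $r=|x|>0$.

Besides elliptic regularity and the strong maximum principle, we use three standard facts.
\begin{itemize}
\item \emph{Strauss' embedding} \cite{Stra}. The embedding $H^1_{\rad}(\R^3)\hookrightarrow L^4(\R^3)$ is compact.
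\item \emph{The Kuhn--Tucker rule} \cite[Section 8.3]{Lu}. Let $q_1,\dots,q_m$ be convex $C^1$ functions on a Hilbert space, all negative at some common point. If $z$ maximizes a bounded linear functional $L$ on $\{q_1\le0,\dots,q_m\le0\}$, then $L=\sum_i t_iq_i'(z)$, with $t_i\ge0$ and $t_iq_i(z)=0$ for each $i$.
\item \emph{The Borsuk--Ulam theorem.} Every continuous odd map from $S^n$ to $\R^n$ has a zero.
\end{itemize}

The set $K$ in \eqref{def K} is bounded, closed and convex in $H^1_{\rad}(\R^3,\R^2)$, hence weakly compact. \emph{We always give $K$ the topology of $L^4$}. By Strauss' embedding, $K$ is then compact. We define
\[
G_\beta(u,v):=\frac14\Big((u^+)^4+2\beta(u^+v^+)^2+(v^+)^4\Big),\qquad F_\beta(z):=\int_{\R^3}G_\beta(z),
\]
and $K_\beta^c:=\{z\in K: F_\beta(z)\ge c\}$. The functional $F_\beta$ is of class $C^1$ on $L^4(\R^3,\R^2)$, and $K$ and $F_\beta$ are invariant under $\sigma$. A map is \emph{equivariant} if it commutes with $\sigma$.

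\begin{definition}
A point $z\in K$ is a \emph{critical point of $F_\beta$ on $K$} if $F_\beta'(z)[\zeta-z]\le0$ for all $\zeta\in K$.
\end{definition}

To discard critical points with a zero component we need a bound for the scalar equation. It is immediate from the uniqueness theorem of Coffman \cite{Co} and Kwong \cite{Kw}, on which \cite{BaSo2} also relies. We include a direct proof, so that uniqueness is not needed.

\begin{lemma}\label{lem: scalar}
There is $M>0$ such that $|w|_2^2\le M$ for every positive solution $w\in H^1_{\rad}(\R^3)\cap C^2(\R^3)$ of $-\Delta w+w=w^3$.
\end{lemma}

\begin{proof}
The function $e:=(w')^2-w^2+w^4/2$ satisfies $e'=-4(w')^2/r\le0$, and $r^2e$ is integrable. Hence $e\ge0$. At a zero of $w'$ we therefore have $w^2\ge2$, so that $\Delta w<0$ and $w''<0$. As $w'(0)=0$, it follows that $w'<0$ on $(0,\infty)$. Thus $-\Delta w\ge(w(r)^2-1)w$ in the ball $B_r$. Testing with the first Dirichlet eigenfunction of $B_r$ gives
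\[
w(r)^2\le1+\pi^2/r^2.
\]
This bounds $\int_0^5r^2w^2\,dr$, and shows that $w^2\le2$ for $r\ge4$. By the mean value theorem $w'(R)^2\le2$ for some $R\in(4,5)$, and so $e(R)\le2$. The function $p:=r^3e+r^2ww'$ satisfies $p'=r^2(w^4/2-2w^2)\le-r^2w^2$ for $r\ge R$. Its limit at infinity is nonnegative, because $e\ge0$ and $r^2ww'$ is integrable. Hence $\int_R^\infty r^2w^2\,dr\le p(R)\le2\cdot5^3$.
\end{proof}

\section{From critical points to normalized solutions}\label{sec: sol}

In this section $\beta\le0$.

\begin{lemma}\label{lem: EL}
Let $z=(u,v)$ be a critical point of $F_\beta$ on $K$ with $c:=F_\beta(z)>0$. Then $|\nabla z|_2=1$, and $z$ is a classical solution of
\begin{equation}\label{EL}
\begin{cases}
-\alpha\Delta u+\nu_1u=(u^+)^3+\beta u^+(v^+)^2\\
-\alpha\Delta v+\nu_2v=(v^+)^3+\beta (u^+)^2v^+
\end{cases}
\qquad\text{in $\R^3$},
\end{equation}
with $\alpha=3c$ and some $\nu_1,\nu_2\ge0$. Moreover, either $u\equiv0$, or else $u>0$, $\nu_1>0$ and $|u|_2=a$. The same alternative holds for $v$ and $\nu_2$.
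\end{lemma}

\begin{proof}
The point $z$ maximizes the linear functional $F_\beta'(z)$ on $K$, and the three inequalities defining $K$ are strict at the origin. By the Kuhn--Tucker rule there are $\alpha,\nu_1,\nu_2\ge0$ such that
\begin{equation}\label{slack}
\alpha\big(|\nabla z|_2-1\big)=\nu_1\big(|u|_2-a\big)=\nu_2\big(|v|_2-a\big)=0
\end{equation}
and \eqref{EL} holds against radial test functions. Since all the terms are radial, \eqref{EL} holds in the usual weak sense.

\smallskip
\emph{Step 1: $\alpha>0$.} Suppose that $\alpha=0$. Since $F_\beta'(z)[z]=4c\ne0$, one of the other multipliers is positive, say $\nu_1$. Then $|u|_2=a$. The first equation now holds pointwise for $r>0$ and, as $\beta\le0$, it shows that $u^2\ge\nu_1$ wherever $u\ne0$. By continuity, either $u\equiv0$ or $u^2\ge\nu_1$ for all $r>0$. Both contradict $|u|_2=a$.

Hence $\alpha>0$, and $|\nabla z|_2=1$ by \eqref{slack}. Testing \eqref{EL} with $u^-$ and $v^-$ gives $u,v\ge0$. The right hand sides belong to $L^2$, so $z$ is in $H^2$, hence bounded and H\"older continuous, hence of class $C^2$. By the strong maximum principle each component is positive or identically zero.

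\smallskip
\emph{Step 2: if $u>0$, then $\nu_1>0$.} Suppose that $\nu_1=0$. Then $y(r):=ru(r)$ satisfies
\[
y''=qy,\qquad\text{where}\quad q:=-\frac{u^2+\beta v^2}{\alpha}\quad\text{and}\quad\int_1^\infty r|q|\,dr<\infty,
\]
the last bound because $u,v\in L^2(\R^3)$. Since $y\in H^1(1,\infty)$, it is bounded and tends to $0$. Thus $y''$ is integrable on $(1,\infty)$, and $y'\to0$ as well. Integrating twice from infinity, we find for $r\ge R\ge1$
\[
0<y(r)=\int_r^\infty(s-r)q(s)y(s)\,ds\le\Big(\sup_{[R,\infty)}y\Big)\int_R^\infty s|q(s)|\,ds.
\]
This is impossible once $R$ is so large that the last integral is less than $1$. Hence $\nu_1>0$, and $|u|_2=a$ by \eqref{slack}. The argument for $v$ is the same.

\smallskip
\emph{Step 3: $\alpha=3c$.} This is the Pohozaev identity. Indeed, by \eqref{EL} the function
\[
P(r):=r^3\big(\alpha|z'|^2-\nu_1u^2-\nu_2v^2+2G_\beta(z)\big)+3\alpha r^2z\cdot z'
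\]
has the integrable derivative $P'=2r^2\big(\alpha|z'|^2-3G_\beta(z)\big)$. We have $P(0)=0$, and $P\to0$ at infinity because $P/r$ is integrable on $(1,\infty)$. Therefore $\alpha|\nabla z|_2^2=3F_\beta(z)$.
\end{proof}

\begin{proposition}\label{prop: sol}
Let $c_*:=a/(3\sqrt3\,M)$, and let $z$ be a critical point of $F_\beta$ on $K$ with $c:=F_\beta(z)\in(0,c_*)$. Then
\[
\tilde z(x):=(3c)^{-3/2}\,z\Big(\frac{x}{3c}\Big)
\]
is a radial solution of \eqref{system} for some $\lambda_1,\lambda_2<0$, and $J_\beta(\tilde z)=1/(54c^2)$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem: EL}. Suppose that a component vanishes, say $v\equiv0$. Then $u>0$ and $|u|_2=a$. Testing \eqref{EL} with $u$ gives $\alpha+\nu_1a^2=4c$, that is, $\nu_1=c/a^2$. The function $w(x):=\nu_1^{-1/2}u\big(\sqrt{\alpha/\nu_1}\,x\big)$ solves $-\Delta w+w=w^3$, and
\[
|w|_2^2=\nu_1^{1/2}\alpha^{-3/2}a^2=\frac{a}{3\sqrt3\,c}>M,
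\]
contrary to Lemma \ref{lem: scalar}.

Hence $u,v>0$, $\nu_1,\nu_2>0$ and $|u|_2=|v|_2=a$. The dilation $\tilde z=\alpha^{-3/2}z(\cdot/\alpha)$ preserves the masses, and turns \eqref{EL} into the equations in \eqref{system} with $\lambda_i=-\nu_i/\alpha^3$. Finally,
\[
J_\beta(\tilde z)=\frac1{2\alpha^2}-\frac{c}{\alpha^3}=\frac1{54c^2}.\qedhere
\]
\end{proof}

\section{The topological scheme}\label{sec: top}

We begin with a deformation lemma. It uses only the compactness, convexity and symmetry of $K$.

\begin{lemma}\label{lem: def}
Let $c<b$, and suppose that $F_\beta$ has no critical point on $K$ with $c\le F_\beta\le b$. Then there is a continuous equivariant map $\Phi:K_\beta^c\to K_\beta^b$.
\end{lemma}

\begin{proof}
Write $F=F_\beta$ and $Z:=\{z\in K:c\le F(z)\le b\}$. For $\zeta\in K$ consider the continuous function $\rho_\zeta(z):=\big(F'(z)[\zeta-z]\big)^+$. By assumption the open sets $\{\rho_\zeta>0\}$ cover the compact set $Z$. So there is a finite set $W\subset K$ with $\sum_{\zeta\in W}\rho_\zeta>0$ on $Z$, and after enlarging $W$ we may assume that $\sigma(W)=W$. Define
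\[
g:Z\to K,\qquad g(z):=\frac{\sum_{\zeta\in W}\rho_\zeta(z)\,\zeta}{\sum_{\zeta\in W}\rho_\zeta(z)}.
\]
This map is continuous, and it is equivariant because $\rho_{\sigma\zeta}(\sigma z)=\rho_\zeta(z)$. Moreover
\[
F'(z)[g(z)-z]=\frac{\sum_{\zeta\in W}\rho_\zeta(z)^2}{\sum_{\zeta\in W}\rho_\zeta(z)}>0\qquad\text{on $Z$}.
\]
By compactness there are $\delta>0$ and $\tau\in(0,1]$ such that $F'\big(z+t(g(z)-z)\big)[g(z)-z]\ge\delta$ for all $z\in Z$ and $t\in[0,\tau]$. For $z\in Z$ we set
\[
\eta(z):=z+t(z)\big(g(z)-z\big)\in K,\qquad t(z):=\min\Big\{\tau,\frac{b-F(z)}{\delta}\Big\},
\]
and for $z\in K_\beta^b$ we set $\eta(z):=z$. The two definitions agree where $F=b$, so $\eta$ is continuous and equivariant on $K_\beta^c$. It satisfies
\[
F(\eta(z))\ge\min\{F(z)+\delta\tau,\,b\}\qquad\text{for all $z\in K_\beta^c$}.
\]
In particular $\eta$ maps $K_\beta^c$ into itself, and we can take the iterate $\Phi:=\eta^m$ with $m\delta\tau\ge b-c$.
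\end{proof}

\begin{proposition}\label{prop: crit}
For every $b>0$ there exist $d\in(0,b/2)$ and $\bar\beta\in(-1,0)$ such that, for every $\beta<\bar\beta$, the functional $F_\beta$ has a critical point $(u,v)$ on $K$ with $u\ne v$ and $d<F_\beta(u,v)\le b$.
\end{proposition}

\begin{proof}
Since $F_{-1}(u,u)=0$, we have $u\ne v$ at every point of the compact set $A:=K_{-1}^{b/2}$. The open sets $\{(u,v):\int(u-v)\varphi\ne0\}$, with $\varphi\in C_c^\infty(\R^3)$, therefore cover $A$. Hence there are $\varphi_1,\dots,\varphi_n$, $n\ge1$, such that the continuous map
\[
h:K\to\R^n,\qquad h(u,v):=\Big(\int_{\R^3}(u-v)\varphi_i\Big)_{i=1,\dots,n},
\]
has no zero in $A$. Note that $h\circ\sigma=-h$.

Let $\Sigma$ be a sphere centered at $0$ in an $(n+1)$-dimensional subspace of $H^1_{\rad}(\R^3)$, so small that $(w,-w)\in K$ for all $w\in\Sigma$. Since $w^+w^-=0$ and $\Sigma$ is compact, we can choose $d\in(0,b/2)$ with
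\begin{equation}\label{sphere}
F_\beta(w,-w)=\tfrac14|w|_4^4\ge2d\qquad\text{for all $w\in\Sigma$ and all $\beta$}.
\end{equation}
Next, $F_\beta-F_{-1}=\frac{1+\beta}2\int(u^+v^+)^2$, and this integral is nonnegative and bounded on $K$. So we can choose $\bar\beta\in(-1,0)$ with
\begin{equation}\label{compare}
F_\beta\le F_{-1}+d\quad\text{on $K$,}\qquad\text{for all $\beta<\bar\beta$}.
\end{equation}

Fix $\beta<\bar\beta$. By \eqref{compare} we have $K_\beta^b\subset A$. If there were no critical point with $2d\le F_\beta\le b$, Lemma \ref{lem: def} would give a continuous equivariant map $\Phi:K_\beta^{2d}\to A$. By \eqref{sphere},
\[
\Sigma\to\R^n,\qquad w\mapsto h\big(\Phi(w,-w)\big),
\]
would then be a continuous odd map without zeros, against the Borsuk--Ulam theorem. So a critical point $(u,v)$ with $2d\le F_\beta(u,v)\le b$ exists. It satisfies $u\ne v$, since $F_\beta(u,u)\le d$ by \eqref{compare}.
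\end{proof}

\section{Completion of the proof of Theorem \ref{thm: main}}\label{sec: end}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $b_1:=c_*/2$, which does not depend on $\beta$. Given $b_j$, apply Proposition \ref{prop: crit} with $b=b_j$, and call the resulting numbers $b_{j+1}\in(0,b_j/2)$ and $\bar\beta_j\in(-1,0)$. Set
\[
\beta_j:=\min\{\bar\beta_1,\dots,\bar\beta_j\}>-1,\qquad E_j:=\frac1{54\,b_j^2}.
\]
Then $E_j$ increases strictly to infinity. For $\beta<\beta_j$ there is a critical point $(u,v)$ of $F_\beta$ on $K$ with $u\ne v$ and $b_{j+1}<F_\beta(u,v)\le b_j<c_*$. By Proposition \ref{prop: sol}, its dilation is a radial solution of \eqref{system} with different components, with $\lambda_1,\lambda_2<0$, and with energy in $[E_j,E_{j+1})$. This applies to $j=1,\dots,k$ if $\beta<\beta_k$, and to every $j$ if $\beta\le-1$.
\end{proof}

\end{document}
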